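\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\leaves}{leaves}
\DeclareMathOperator{\copies}{copies}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\begin{document}

\title[Strategy Iteration with Universal Trees]{Strategy Iteration with Universal Trees:\\ Iterations in $\tilde O(mn)$ Time, and How Many Are Needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koh and Loho introduced a strategy iteration algorithm for parity games whose values are the leaves of a universal tree. Each iteration computes the least fixed point of a 1-player game. For a game with $n$ nodes and $m$ arcs, their main theorem does this in $\tilde O(mn^2)$ time on the succinct trees of Jurdzi\'nski and Lazi\'c and on the Strahler trees of Daviaud et al.

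We give a deterministic $\tilde O(mn)$ algorithm for both families. It runs Dijkstra's algorithm with a potential that depends on the current label of a node, and it can be applied to any ordered tree. Under the $k$-Cycle Hypothesis, the bound is optimal on sparse graphs up to subpolynomial factors.

Koh and Loho also asked whether some pivot rule makes their algorithm polynomial. We show that none does on any small universal tree. If the tree has $2^{n^{o(1)}}$ leaves and there are $d=n^{\Omega(1)}$ priorities, then on some game every pivot rule needs $n^{(1-o(1))\log d}$ iterations. This is unconditional and matches the upper bound for the succinct tree.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{parity game}, the players Even and Odd move a token forever along the arcs of a directed graph $G=(V,E)$ without sinks. Each node belongs to one of them, who chooses the next arc, and carries a priority $\pi(v)\in\{1,\dots,d\}$. Even wins when the largest priority seen infinitely often is even. We write $n=|V|$ and $m=|E|$, and make the customary assumptions that $d$ is even and $d=O(n)$.

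Calude et al.~\cite{CJK} solved parity games in quasi-polynomial time. Czerwi\'nski et al.~\cite{CDF} showed that this algorithm and several later ones rest on \emph{universal trees}, and that such trees have quasi-polynomially many leaves at best. In 2026, polynomial algorithms of high degree were announced, building on work of OpenAI; see Comin~\cite{Com} for explicit bounds and attributions. They find the winner by approximating a discounted game, and do not address the fixed points over trees studied here.

\subsection*{Strategy iteration with tree labels}
The progress measure algorithm \cite{Jur,JL} labels the nodes by leaves of a universal tree $T$ and raises one label at a time. Ohlmann~\cite{Ohl} showed that the known trees do not give valuations suitable for classical strategy iteration. Koh and Loho~\cite{KL} got around this by letting the valuation depend on the past. After Odd changes strategy, they jump to the least fixed point of the resulting 1-player game that lies above the current labeling.

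Their main theorem computes this fixed point in time $O(mn^2\log n\log d)$ for the succinct tree of Jurdzi\'nski and Lazi\'c~\cite{JL}, and in time $O(mn^2\log^3n\log d)$ for the Strahler tree of Daviaud et al.~\cite{DJT}. We know of no later improvement. They bound the number of iterations by $n|L(T)|$, where $L(T)$ is the set of leaves, and ask for a pivot rule that does better, possibly a polynomial one.

\subsection*{Our contribution}
We save a factor of $n$ per iteration, up to logarithms. The least fixed point can be computed deterministically within the following bounds.
\begin{itemize}
\item For the succinct tree, $O(mn\log^4n\log d)$ time (Theorem~\ref{thm:succinct}).
\item For the Strahler tree, $O(mn\log^5n\log d)$ time (Theorem~\ref{thm:strahler}).
\item For any ordered tree with at most $\kappa$ non-isomorphic subtrees of each height, $O(\kappa mn\log n\log|L(T)|)$ elementary tree operations and $n$ searches in the tree (Corollary~\ref{cor:general}).
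\end{itemize}

One would like to go on to near-linear time. We show that this is impossible under the $k$-Cycle Hypothesis, which rules out time $O((mn)^{1-\epsilon})$ for both families of trees, already for $d=O(\log^2n)$ (Corollary~\ref{cor:hard}). The hard instances are sparse. For dense graphs we obtain the matching bound only for combinatorial algorithms, assuming the usual conjecture on Boolean matrix multiplication.

We then turn to the number of iterations. Suppose that $d=n^{\Omega(1)}$. For \emph{every} universal tree with $2^{n^{o(1)}}$ leaves, there is a game on which \emph{every} pivot rule takes $n^{(1-o(1))\log d}$ iterations (Corollary~\ref{cor:iter}). The rule may have unlimited computing power and may even switch to arbitrary strategies. A bound of $n^{\Omega(\log n)}$ persists as long as $\log|L(T)|\le\min(d,\sqrt n)^{1-\epsilon}$. We prove nothing about larger trees. In particular, we leave open the number of iterations on the perfect $n$-ary tree, and we do not improve the $O(d(m+n\log n))$ time per iteration that \cite{KL} obtains for it.

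\subsection{Computing the Least Fixed Point of 1-Player Games}
Labels propagate backwards along arcs. A node of odd priority increases the label. A node of even priority \emph{resets} it to the first leaf of a subtree, much like an arc of negative length. Koh and Loho approach the fixed point from above. They run the Bellman--Ford algorithm from each node that has the largest priority on an even cycle, connect these nodes in an auxiliary digraph, and read off starting labels for a final run. We keep this outline, but replace each Bellman--Ford run by a run of Dijkstra's algorithm.

For shortest paths, this replacement is Johnson's reweighting \cite{Joh}, which also works for paths with a bounded battery when there are no negative cycles \cite{DKTZ}. Koh and Loho use a potential of this kind for perfect trees. In a small tree, however, a cycle through a reset may be too long for one subtree and short enough for the next. Three ideas deal with this.

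First, our potential is a function of a node \emph{and} its label. It is a topological order on such pairs. Second, we start with all resets switched off and switch them on in stages, one type of subtree at a time. A reset that would close a cycle stays off and becomes a source for the final run. The Dijkstra runs of one stage produce the potential for the next. Third, we cut the tree into paths and give all vertices of a path the same type. For the succinct trees this keeps both the number of stages and the cost of evaluating the potential polylogarithmic. For arbitrary trees we use the symmetric centroid decomposition of Ganardi, Je\.z and Lohrey~\cite{GJL}.

\subsection{Lower Bounds}
The conditional lower bound gives each of many sources its own starting offset, and each target a matching threshold. This device comes from lower bounds for partially dynamic shortest paths \cite{RZ,PVW}. Here the offsets are leaves of the tree, and each one is specified by a path of subpolynomial length.

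The bound on the number of iterations uses a bidirected path owned by Odd. Its fixed point is a copy of a prescribed subtree, but any single strategy only sees cycles of length four. Hence the labels crawl until that subtree appears. If all such games are solved quickly, then $T$ contains many different subtrees at short intervals, and a shattering argument in the style of Pajor~\cite{Paj} shows that $T$ is huge. Lower bounds for classical strategy iteration, such as Friedmann's \cite{Fri}, concern specific pivot rules. We recall that Maat's thesis \cite{Maa} studies slow examples for the algorithm of Koh and Loho on particular trees. We could not consult it, and claim no priority for the special case in Proposition~\ref{prop:succinct-iter}.

\subsection*{Paper organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algo} develops the algorithm and applies it to the succinct and Strahler trees. Section~\ref{sec:hard} proves the conditional lower bound, and Section~\ref{sec:iter} bounds the number of iterations.

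\section{Preliminaries on Parity Games and Universal Trees}\label{sec:prelim}

As in \cite{KL}, games have \emph{nodes} and \emph{arcs}, while trees have \emph{vertices}. Logarithms are binary, and $h=d/2$. A \emph{strategy} $\tau$ for Odd selects one outgoing arc at each of Odd's nodes. Deleting the other arcs at these nodes gives the 1-player game $G_\tau$.

\subsection{Ordered Trees and Universal Trees}
An \emph{ordered tree} is a finite rooted tree in which the children of each vertex are linearly ordered and all leaves have the same depth. Leaves have height $0$. Vertices of equal height are ordered from left to right. A vertex counts as its own ancestor and descendant, and \emph{below $u$} means a descendant of $u$.

Let $\bar L(T)=L(T)\cup\{\top\}$, where $\top$ exceeds every leaf. For a leaf $\xi$, let $\xi^{(j)}$ be its ancestor of height $j$. For a vertex $u$, let $\min u$ and $\max u$ be the first and last leaves below $u$, and let $\nxt(u)$ be the successor of $\max u$ in $\bar L(T)$.

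An \emph{embedding} is an injection that preserves heights, parents and order. A tree of height $h$ is \emph{$(n,h)$-universal} if every ordered tree of height $h$ with at most $n$ leaves embeds into it.

In the two standard constructions, children are named by binary strings. These are ordered by $0s<\varepsilon<1s'$, and by $cs<cs'\iff s<s'$ for a bit $c$. A vertex is the tuple of strings on its path from the root. Put $K=\floor{\log n}$. We describe the trees recursively by giving each vertex a \emph{budget}.
\begin{itemize}
\item In the \emph{succinct tree} \cite{JL}, the root has budget $K$. A non-leaf with budget $b$ has a child for each string $s$ with $|s|\le b$, and this child has budget $b-|s|$. The tree is $(n,h)$-universal and has at most $n^{\log h+O(1)}$ leaves.
\item In the \emph{$g$-Strahler tree} \cite{DJT}, where $1\le g\le\min(h,K)$, the root has budget $(g,K)$. Consider a vertex of height $i\ge1$ with budget $(a,b)$. If $a=0$, its only child is $\varepsilon$, with the same budget. If $a>0=b$, its only child is $0$, with budget $(a-1,0)$. Otherwise it has the child $\varepsilon$ with budget $(a,b)$, provided that $a<i$. It also has a child with budget $(a-1,b-|s|+1)$ for each nonempty $s$ with $|s|\le b+1$, where $s$ must start with $0$ if $a=i$.
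\end{itemize}
The second description unfolds the definition in \cite[Section~5.5]{KL}. In both trees, the height and budget of a vertex determine its subtree.

\subsection{Node Labelings}
Let $T$ have height $h$. Each priority acts on $\bar L(T)$ by the monotone map
\[
f_{2j}(\xi)=\min\xi^{(j)},\qquad f_{2j+1}(\xi)=\nxt(\xi^{(j)}),\qquad f_p(\top)=\top .
\]
We write $f_v=f_{\pi(v)}$ and call $\lev(v)=\floor{\pi(v)/2}$ the \emph{level} of the node $v$.

A \emph{labeling} is a function $\mu:V\to\bar L(T)$. An arc $vw$ is \emph{violated}, \emph{tight} or \emph{loose} if $\mu(v)$ is respectively smaller than, equal to or larger than $f_v(\mu(w))$. These are the notions of \cite{KL}. A labeling is \emph{feasible} if every node of Even has a non-violated outgoing arc and no node of Odd has a violated one. In $G_\tau$, this says that every node has a non-violated outgoing arc.

The labeling that is $\top$ everywhere is feasible, and so is the pointwise minimum of two feasible labelings. Hence there is a least labeling $\mu^\tau\ge\mu$ that is feasible in $G_\tau$. This is the \emph{least fixed point}, denoted $\mu^{\mathcal G^\uparrow_\tau}$ in \cite{KL}.

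\begin{thm}[\cite{Jur,JL}; see {\cite[Section~2.2]{KL}}]\label{thm:pm}
If $T$ is $(n,h)$-universal and $G$ has at most $n$ nodes, then the least labeling feasible in $G$ differs from $\top$ exactly at the nodes from which Even wins.
\end{thm}

\subsection{Strategy Iteration}\label{sec:si}
The algorithm of Koh and Loho starts from the labeling $\mu_0\equiv\min L(T)$ and some strategy $\tau_1$. It computes $\mu_r=\mu_{r-1}^{\tau_r}$ for $r=1,2,\dots$, and stops when $\mu_r$ is feasible in $G$. Otherwise a pivot rule obtains $\tau_{r+1}$ by switching to one or more violated arcs. It is an invariant of the algorithm that $G_{\tau_r}$ has no loose arcs with respect to $\mu_{r-1}$ \cite[Section~3]{KL}. Thus each iteration solves the following problem.

\begin{quote}
\textsc{LeastFixedPoint}: given $G_\tau$ and a labeling $\mu$ for which $G_\tau$ has no loose arcs, compute $\mu^\tau$.
\end{quote}

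\begin{lem}\label{lem:tight}
In this situation, $\mu^\tau(v)=\min_{vw\in E(G_\tau)}f_v(\mu^\tau(w))$ for every node $v$.
\end{lem}
\begin{proof}
Let $\nu(v)$ be the right-hand side. Feasibility gives $\nu\le\mu^\tau$, so $\nu$ is feasible by monotonicity. As no arc is loose for $\mu$, we have $\nu(v)\ge\min_{vw}f_v(\mu(w))\ge\mu(v)$. Minimality gives $\nu=\mu^\tau$.
\end{proof}

\section{Label-Setting Method for Computing the Least Fixed Point}\label{sec:algo}

Fix an instance of \textsc{LeastFixedPoint}. In this section, arcs and walks of the game are those of $G_\tau$.

\subsection{Spine Systems}
We first describe how the tree is cut into paths.

\begin{defi}
A \emph{spine system} for $T$ is a sequence of ordered trees $U_1,\dots,U_N=T$ of height at most $h$, each with a downward path from its root, called its \emph{spine}. The spine vertex of $U_t$ at height $j$, if there is one, is denoted $u_{t,j}$. A \emph{block} of $U_t$ is a vertex off the spine whose parent is on the spine. For each block $b$ of $U_t$, of height $j$, the system specifies an index $s<t$ and an isomorphism $\iota_b$ from the subtree at $b$ onto the subtree at $u_{s,j}$.

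The spine vertices of $U_t$ have \emph{type} $t$. A vertex $u$ below a block $b$ has the type of $\iota_b(u)$. The \emph{breadth} $\kappa$ is the largest number of spine vertices of a common height. The \emph{depth} $\Delta$ is the largest number of types on a root-to-leaf path in any $U_t$.
\end{defi}

By induction on $t$, all vertices of $U_t$ off the spine have type less than $t$, and any vertex of type $s$ and height $j$ has the same subtree as $u_{s,j}$, up to isomorphism. The next lemma is the decomposition of \cite{GJL}, applied to the isomorphism classes of subtrees.

\begin{lem}\label{lem:centroid}
If $T$ has at most $\kappa$ non-isomorphic subtrees of each height, then it has a spine system of breadth at most $\kappa$ and depth at most $2\log|L(T)|+1$.
\end{lem}
\begin{proof}
For an isomorphism class $c$ of subtrees, let $\leaves(c)$ be its number of leaves and $\copies(c)$ its number of occurrences in $T$. Put
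\[r(c)=\floor{\log\leaves(c)}-\floor{\log\copies(c)}.\]
From a parent to a child, the first floor cannot increase and the second cannot decrease. Call the child \emph{heavy} if both stay the same. Otherwise $r$ strictly decreases.

A vertex has at most one heavy child, since two would push its own first floor up. A class is the heavy child of at most one class, since two parent classes would push its second floor up. So the heavy relation partitions the classes into paths. For each path, take its top class as a tree $U_t$, with the heavy children as its spine, and sort these trees by increasing $r$.

A block has a smaller value of $r$ than its parent, so its class lies on an earlier spine. The tree $T$ comes last. Each class lies on exactly one spine, which bounds the breadth. The depth is bounded because $|r|\le\log|L(T)|$.
\end{proof}

We access the trees through primitives, as in \cite{KL}. Let $\gamma\ge1$ bound the time of each of the following operations in any $U_t$:
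\begin{itemize}
\item compare two leaves;
\item given $\xi$ and $j$, return the type of $\xi^{(j)}$, $\min\xi^{(j)}$ and $\nxt(\xi^{(j)})$;
\item given $\xi$, find the block $b$ above it, if any, and return its type, $\min b$ and $\iota_b(\xi)$;
\item given $j$, decide whether $u_{t,j}$ exists and return its first leaf.
\end{itemize}
Let $\rho$ bound the time of one more operation, which is analogous to \textsc{Raise} in \cite{KL}.

\begin{quote}
\textsc{Seek}$(\xi,j,Y)$: return the least leaf $\xi'\ge\xi$ of $T$ such that $\xi'=\min u$ for a vertex $u$ of height $j$ whose type is in $Y$. Return $\top$ if there is none.
\end{quote}

\subsection{Dijkstra's Algorithm with a Potential}
Let $O$ be a set of pairs $(v,t)$, where $\pi(v)$ is even and $t$ is a type. We call these pairs \emph{open}. On each tree of the system, define
\[
f^O_v(\xi)=\begin{cases}\min u,&\text{if }(v,\type(u))\in O,\\ \nxt(u),&\text{otherwise,}\end{cases}
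\qquad\text{where }u=\xi^{(\lev(v))}.
\]
We set $f^O_v(\xi)=\top$ if $\xi=\top$ or if $\lev(v)$ exceeds the height of the tree. The map $f^O_v$ is monotone, because it is constant on the leaves below $u$ and its value there lies between $\min u$ and $\nxt(u)$. Wherever $f_v$ is defined, $f^O_v\ge f_v$.

\begin{defi}
A \emph{potential} for $(U,O)$ is a map $\Phi$ from $V\times L(U)$ to a linearly ordered set such that
\begin{enumerate}
\item[(P1)] $\Phi(v,\xi)<\Phi(v,\xi')$ whenever $\xi<\xi'$;
\item[(P2)] $\Phi(w,\xi)<\Phi(v,f^O_v(\xi))$ whenever $vw$ is an arc and $f^O_v(\xi)\ne\top$.
\end{enumerate}
\end{defi}

\begin{algorithm}[ht]
\caption{Dijkstra: $\Phi$ potential for $(U,O)$, $\theta:V\to\bar L(U)$ source labels}\label{alg:dijkstra}
\begin{algorithmic}[1]
\Procedure{Dijkstra}{$U,O,\Phi,\theta$}
\State $\lambda\gets\theta$, $S\gets\emptyset$
\While{some $w\notin S$ has $\lambda(w)\ne\top$}
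\State choose such a $w$ minimizing $\Phi(w,\lambda(w))$, and add it to $S$
\ForAll{arcs $vw$ with $v\notin S$}
\State $\lambda(v)\gets\min\{\lambda(v),f^O_v(\lambda(w))\}$
\EndFor
\EndWhile
\State \Return $\lambda$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:dijkstra}
The output $\lambda$ of Algorithm~\ref{alg:dijkstra} has the following properties.
\begin{enumerate}
\item[(i)] $\lambda\le\theta$, and $\lambda(v)\le f^O_v(\lambda(w))$ for every arc $vw$.
\item[(ii)] If $\lambda(v)\neq\top$, there is a walk $v=v_0,\dots,v_\ell$ with $\ell\ge0$ such that $\lambda(v_\ell)=\theta(v_\ell)\ne\top$ and $\lambda(v_i)=f^O_{v_i}(\lambda(v_{i+1}))$ for all $i<\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Labels only decrease, and they are frozen on $S$. Every final label other than $\top$ is a source label or was derived from a node that entered $S$ earlier. This gives $\lambda\le\theta$ and (ii).

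By (P2), nodes enter $S$ in non-decreasing order of potential. Consider an arc $vw$ with $f^O_v(\lambda(w))\ne\top$, so that $w$ enters $S$. If $v\notin S$ just after that, the algorithm enforces the inequality in (i). Otherwise
\[\Phi(v,\lambda(v))\le\Phi(w,\lambda(w))<\Phi(v,f^O_v(\lambda(w))),\]
and the inequality follows from (P1).
\end{proof}

\subsection{Constructing the Potentials}\label{sec:stages}
We construct sets $\emptyset=O_0\subseteq O_1\subseteq\dots\subseteq O_N$, where $O_t\setminus O_{t-1}$ only has pairs of type $t$, together with a potential $\Phi_t$ for $(U_t,O_t)$. Suppose that this has been done for all indices less than $t$. Stage $t$ has three steps.

\subsubsection*{Step 1: a potential with the spine closed}
For a leaf $\xi$ of $U_t$ below a block $b$ of type $s$, let
\[\Psi_t(v,\xi)=\bigl(\min b,\ \Phi_s(v,\iota_b(\xi))\bigr).\]
If $\xi$ lies on the spine, let $\Psi_t(v,\xi)=(\xi,0)$. These pairs are ordered lexicographically. Second coordinates are compared only within one block, so this is well defined.

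\begin{lem}\label{lem:psi}
$\Psi_t$ is a potential for $(U_t,O_{t-1})$.
\end{lem}
\begin{proof}
Property (P1) is inherited from the maps $\Phi_s$. For (P2), let $vw$ be an arc, $\xi'=f^{O_{t-1}}_v(\xi)\ne\top$ and $u=\xi^{(\lev(v))}$.

If $u$ is on the spine, then $\xi'=\nxt(u)$, since no pair of type $t$ is open. The first coordinate therefore increases. Otherwise $u$ lies below a block $b$ of type $s$, and $\xi'\ge\min b$. If $\xi'>\max b$, the first coordinate increases again.

In the remaining case $\xi'$ is below $b$. The map $\iota_b$ preserves order, heights and types, and $O_{t-1}$ agrees with $O_s$ on types up to $s$. Hence $\iota_b(\xi')=f^{O_s}_v(\iota_b(\xi))$, and the second coordinate increases by (P2) for $\Phi_s$.
\end{proof}

\subsubsection*{Step 2: deciding which pairs to open}
Let $W_t$ be the set of nodes $w$ of even priority for which $u_{t,\lev(w)}$ exists. Abbreviate this vertex as $u_w$. For each $w\in W_t$, compute
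\[\lambda_w=\textsc{Dijkstra}(U_t,O_{t-1},\Psi_t,\theta_w),\]
where $\theta_w$ equals $\min u_w$ at $w$ and $\top$ elsewhere.

Define a digraph $D_t$ on $W_t$, with loops allowed. It has the arc $vw$ if some out-neighbour $x$ of $v$ in $G_\tau$ satisfies $\lambda_w(x)\le\max u_v$. We delete the nodes of $D_t$ one at a time.
\begin{itemize}
\item If some node has no outgoing arc, delete it and append it to a list.
\item Otherwise, follow outgoing arcs until a cycle closes. Delete a node of maximum level on this cycle and put it into a set $F_t$.
\end{itemize}
Let $w_1,\dots,w_r$ be the final list, so that $W_t\setminus F_t=\{w_1,\dots,w_r\}$. By construction,
\begin{equation}\label{eq:top}
w_lw_i\in E(D_t)\quad\Longrightarrow\quad i<l .
\end{equation}
Set $O_t=O_{t-1}\cup\{(w_i,t):1\le i\le r\}$.

\subsubsection*{Step 3: the new potential}
With the convention $\max\emptyset=0$, define
\[
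\phi_t(v,\xi)=\max\{i:\lambda_{w_i}(v)\le\xi\},\qquad \Phi_t(v,\xi)=\bigl(\phi_t(v,\xi),\Psi_t(v,\xi)\bigr),
\]
ordered lexicographically. Thus $\phi_t$ is the last of the newly opened resets that can deliver a label at most $\xi$ to $v$.

\begin{lem}\label{lem:phi}
$\Phi_t$ is a potential for $(U_t,O_t)$.
\end{lem}
\begin{proof}
Property (P1) holds because $\phi_t$ is non-decreasing in $\xi$ and $\Psi_t$ is increasing in $\xi$. For (P2), let $vx$ be an arc, $\xi'=f^{O_t}_v(\xi)\ne\top$ and $i=\phi_t(x,\xi)$.

\smallskip\emph{Case 1: $\xi'=f^{O_{t-1}}_v(\xi)$.} If $i\ge1$, then Lemma~\ref{lem:dijkstra}(i) gives
\[\lambda_{w_i}(v)\le f^{O_{t-1}}_v(\lambda_{w_i}(x))\le\xi'.\]
So $\phi_t(v,\xi')\ge i$, which is also true for $i=0$. The second coordinate increases by Lemma~\ref{lem:psi}.

\smallskip\emph{Case 2: $\xi'\neq f^{O_{t-1}}_v(\xi)$.} Then $v=w_l$ for some $l\geq 1$, the leaf $\xi$ is below $u_v$, and $\xi'=\min u_v\ge\lambda_{w_l}(v)$. Hence $\phi_t(v,\xi')\ge l$. If $i\ge1$, then $\lambda_{w_i}(x)\le\xi\le\max u_v$, so $w_lw_i$ is an arc of $D_t$. By \eqref{eq:top}, $i<l$. The first coordinate increases in either event.
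\end{proof}

It remains to see that the nodes of $F_t$ may serve as sources.

\begin{defi}
A node $w$ of even priority \emph{fits} a vertex $u$ of height $\lev(w)$ if there are a closed walk $w=v_0,\dots,v_\ell=w$ with $\ell\ge1$, through nodes of level at most $\lev(w)$, and leaves $\xi_0,\dots,\xi_\ell$ below $u$, such that
\[\xi_0=\xi_\ell=\min u\qquad\text{and}\qquad\xi_i\ge f_{v_i}(\xi_{i+1})\quad\text{for all }i<\ell.\]
\end{defi}

Each inequality compares two ancestors that lie below $u$. So fitting depends only on the isomorphism class of the subtree at $u$.

\begin{lem}\label{lem:fit}
Every $w\in F_t$ fits every vertex of type $t$ and height $\lev(w)$.
\end{lem}
\begin{proof}
It suffices to treat $u=u_w$. We use three facts about the maps $f^{O_{t-1}}_v$ on $U_t$.
\begin{enumerate}
\item[(a)] A label that is at least $\min u$ remains at least $\min u$.
\item[(b)] A label that exceeds $\max u$ continues to exceed $\max u$.
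\item[(c)] If $\lev(v)>\lev(w)$, a leaf below $u$ is mapped beyond $\max u$.
\end{enumerate}
No pair of type $t$ is open, which gives (c). It also shows that a label can only decrease within a block. Each block is below $u$ or shares no leaf with $u$, which gives (a) and (b).

The node $w$ has maximum level on some cycle of $D_t$. Let $pq$ be an arc of this cycle. Both $u_p$ and $u_q$ are below $u$. Some out-neighbour $x$ of $p$ has $\lambda_q(x)\le\max u_p$. By Lemma~\ref{lem:dijkstra}(ii), there is a walk from $x$ to $q$ along which the maps $f^{O_{t-1}}_v$ carry $\min u_q$ back to $\lambda_q(x)$.

By (a) and (b), all labels on this walk are below $u$. By (c), all its nodes have level at most $\lev(w)$. Since $f^{O_{t-1}}_v\ge f_v$, the labels satisfy the required inequalities. Prepend $p$ with the label $\min u_p=f_p(\max u_p)\ge f_p(\lambda_q(x))$. We obtain a labeled walk from $p$ to $q$ whose end labels are $\min u_p$ and $\min u_q$. Concatenating these walks around the cycle proves the lemma.
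\end{proof}

The next lemma is the argument of \cite[Lemma~5.2]{KL}, for closed walks instead of cycles.

\begin{lem}\label{lem:sound}
If $w$ fits a vertex $u$ of $T$ and $\mu(w)\le\min u$, then $\mu^\tau(w)\le\min u$.
\end{lem}
\begin{proof}
Take $v_i$ and $\xi_i$ from the definition. We have $\mu(v_\ell)\le\xi_\ell$. As no arc is loose, backward induction gives $\mu(v_i)\le f_{v_i}(\mu(v_{i+1}))\le\xi_i$ for all $i<\ell$.

Let $\nu(x)=\min\{\xi_i:i<\ell,\ v_i=x\}$, or $\top$ if $x$ is not on the walk. Then $\nu\ge\mu$. If $i$ attains the minimum for $x$, the arc $v_iv_{i+1}$ is not violated, because $\nu(v_{i+1})\le\xi_{i+1}$. So $\nu$ is feasible in $G_\tau$, and $\mu^\tau(w)\le\nu(w)\le\min u$.
\end{proof}

\subsection{The Label-Setting Algorithm}
Algorithm~\ref{alg:main} puts the pieces together.

\begin{algorithm}[ht]
\caption{Least fixed point: $G_\tau$ has no loose arcs with respect to $\mu$}\label{alg:main}
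\begin{algorithmic}[1]
\For{$t=1$ \textbf{to} $N$}
\State compute $F_t$, $O_t$ and $\phi_t$ as in Section~\ref{sec:stages}
\EndFor
\ForAll{$w\in V$}
\State $\theta(w)\gets\textsc{Seek}(\mu(w),\lev(w),\{t:w\in F_t\})$ \Comment{$\top$ if the set is empty}
\EndFor
\State \Return \Call{Dijkstra}{$T,O_N,\Phi_N,\theta$}
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
Given a spine system of breadth $\kappa$ and depth $\Delta$, Algorithm~\ref{alg:main} returns $\mu^\tau$ in $O(\kappa\Delta\,mn\,\gamma\log n+n\rho)$ time.
\end{thm}
\begin{proof}
Let $\lambda$ be the output and $O=O_N$. Lemmas~\ref{lem:fit} and~\ref{lem:sound} give $\theta\ge\mu^\tau$. By Lemma~\ref{lem:tight}, every arc $vw$ satisfies $\mu^\tau(v)\le f_v(\mu^\tau(w))\le f^O_v(\mu^\tau(w))$. Induction along the walks of Lemma~\ref{lem:dijkstra}(ii) now gives $\lambda\ge\mu^\tau$.

Suppose that $\mu^\tau(v)<\lambda(v)$ for some $v$, and choose such a $v$ minimizing $\Phi_N(v,\mu^\tau(v))$. By Lemma~\ref{lem:tight}, there is an arc $vw$ with $\mu^\tau(v)=f_v(\xi)$, where $\xi=\mu^\tau(w)\ne\top$.

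If $f^O_v(\xi)=f_v(\xi)$, then (P2) and the choice of $v$ give $\lambda(w)\le\xi$. Hence $\lambda(v)\le f^O_v(\xi)=\mu^\tau(v)$, a contradiction.

Otherwise $\pi(v)$ is even and $(v,t)\notin O$, where $t$ is the type of $u=\xi^{(\lev(v))}$. Since $v\in W_t$, this means that $v\in F_t$. As $\min u=\mu^\tau(v)\ge\mu(v)$, we get $\lambda(v)\le\theta(v)\le\mu^\tau(v)$, again a contradiction. Thus $\lambda=\mu^\tau$.

We turn to the running time. In stage $t$ we store, for each $v$, the non-decreasing sequence $\bigl(\min_{i'\ge i}\lambda_{w_{i'}}(v)\bigr)_{i=1}^r$. Then $\phi_t(v,\xi)$ is found by binary search. Evaluating $\Phi_t$ or $\Psi_t$ involves at most $\Delta$ types, so it takes $O(\Delta\gamma\log n)$ time. Comparing two values takes $O(\Delta\gamma)$ time. With a binary heap, one call to \textsc{Dijkstra} therefore takes $O(m\Delta\gamma\log n)$ time. There are $1+\sum_t|W_t|\le1+\kappa n$ calls.

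Building $D_t$ and the stored sequences takes $O(|W_t|m\gamma)$ time, and each deletion from $D_t$ takes $O(|W_t|)$ time. Finding the sets $W_t$ takes $O(Nn\gamma)$ time, where $N\le\kappa(h+1)=O(\kappa n)$. Finally, there are $n$ calls to \textsc{Seek}.
\end{proof}

\begin{cor}\label{cor:general}
Let $T$ have at least two leaves and at most $\kappa$ non-isomorphic subtrees of each height. With the spine system of Lemma~\ref{lem:centroid}, Algorithm~\ref{alg:main} runs in $O(\kappa mn\gamma\log n\log|L(T)|+n\rho)$ time.
\end{cor}

\subsection{Application to Succinct and Strahler Trees}
Both trees have natural spine systems, in which the type of a vertex is read off from its budget.

For the succinct tree, take the succinct trees of height $h$ with root budgets $0,1,\dots,K$, in this order. Each spine consists of the vertices $(\varepsilon,\dots,\varepsilon)$. A block ends in a nonempty string, so it has a smaller budget than the spine. The map $\iota_b$ replaces the prefix $b$ by empty strings. Here $\kappa,\Delta\le K+1$.

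For the $g$-Strahler tree, first take a path of height $h$, all of which is the spine. It accounts for all budgets $(a,b)$ with $a=0$ or $b=0$. Then take the Strahler trees of height $h$ with root budgets $(a,b)$, for $1\le a\le g$ and $1\le b\le K$, in lexicographic order. The spine again consists of the vertices $(\varepsilon,\dots,\varepsilon)$, and it reaches down to height $a$. A block has a budget $(a-1,b')$ and height at least $a-1$. So its subtree is a path, or it equals the subtree at a spine vertex of an earlier tree. The isomorphisms are as before. Here $\kappa\le gK+1$ and $\Delta\le g+1$.

\begin{lem}\label{lem:primitives}
For both systems, $\gamma=O(\log n\log d)$ and $\rho=O(\kappa d\log^2n)$.
\end{lem}
\begin{proof}
A leaf is stored as the list of its $O(\log n)$ nonempty strings with their positions, in $O(\log n\log d)$ bits. Computing $\min\xi^{(j)}$ and $\nxt(\xi^{(j)})$ is the operation \textsc{Tighten} of \cite{KL}. It takes $O(\log n\log d)$ time by \cite[Theorem~7]{JL} and \cite[Lemma~22]{DJT}. Comparisons, budgets, blocks and the maps $\iota_b$ need one scan of the list.

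For \textsc{Seek}$(\xi,j,Y)$, call a vertex \emph{useful} if it has a descendant of height $j$ with type in $Y$. This depends only on its height and budget. There are $O(\kappa d)$ such combinations, and the children of a vertex have $O(\log n)$ distinct budgets. So usefulness can be tabulated bottom-up in $O(\kappa d\log n)$ time.

The length and first bit of a string determine whether it names a child of a given vertex, and the budget of that child. By trying each length and first bit, we find the first useful child, or the first one after a given child, in $O(\log^2n)$ time.

If $\xi$ is not itself the answer, climb from $\xi^{(j)}$ to the lowest proper ancestor with a useful child to the right of the path. Move to the first such child, descend through first useful children to height $j$, and return the first leaf there. Return $\top$ if the climb fails. This takes $O(d\log^2n)$ time.
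\end{proof}

Since $d=O(n)$, the term $n\rho$ in Theorem~\ref{thm:main} is absorbed by the first term. We obtain the two main bounds.

\begin{thm}\label{thm:succinct}
For the succinct tree, \textsc{LeastFixedPoint} can be solved in $O(mn\log^4n\log d)$ time.
\end{thm}

\begin{thm}\label{thm:strahler}
For the $g$-Strahler tree, \textsc{LeastFixedPoint} can be solved in $O(mng^2\log^3n\log d)$ time. This is $O(mn\log^5n\log d)$ for every $g$.
\end{thm}

\section{A Matching Conditional Lower Bound}\label{sec:hard}

The \emph{$k$-Cycle Hypothesis} \cite{AHR,PVW} states that for every $\epsilon>0$ there is a constant $k$ such that no algorithm detects a $k$-cycle in a digraph with $m$ arcs in $O(m^{2-\epsilon})$ time. We reduce from a more general problem.

\begin{quote}
\textsc{Pairs}: given an acyclic digraph $H$ and pairs of nodes $(s_1,t_1),\dots,(s_q,t_q)$, decide whether $s_i$ reaches $t_i$ for some $i$.
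\end{quote}

Its size is $M=|V(H)|+|E(H)|+q$. The first lemma shows that in a subtree of small degree, short sequences of priorities can produce a label and test it. To \emph{apply} a sequence means to apply its maps $f_p$ in order.

\begin{lem}\label{lem:address}
Let $S$ be a vertex of height $j\ge2$ whose descendants have at most $\delta$ children each. For every vertex $u$ of height $1$ below $S$, there are sequences $\alpha$ and $\beta$, each of at most $j\delta$ odd priorities less than $2j$, such that
\begin{enumerate}
\item[(i)] applying $\alpha$ to $\min S$ gives $\min u$;
\item[(ii)] applying $\beta$ to a label $\eta$ gives a label at most $\max S$ if and only if $\eta\le\max u$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u=a_1,a_2,\dots,a_j=S$ be the ancestors of $u$ up to $S$. The map $f_{2i+1}$ moves a label to the first leaf of the next vertex of height $i$.

For $\alpha$, take $i=j-1,\dots,1$ and use priority $2i+1$ once for each left sibling of $a_i$. Round $i$ maps $\min a_{i+1}$ to $\min a_i$.

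For $\beta$, take $i=1,\dots,j-1$ and use priority $2i+1$ once for each right sibling of $a_i$. The label after round $i$ is at most $\max a_{i+1}$ if and only if the label before it is at most $\max a_i$.
\end{proof}

\begin{thm}\label{thm:reduction}
\textsc{Pairs} reduces in $M^{1+o(1)}$ time to one instance of \textsc{LeastFixedPoint} with
\[n\le|V(H)|+qM^{o(1)},\qquad m\le M+qM^{o(1)},\qquad d=O(\log^2n).\]
The tree can be chosen as the succinct tree or as the $\floor{\log n}$-Strahler tree.
\end{thm}
\begin{proof}
We may assume that $M$ is large, $q\ge1$, and $H$ has no parallel arcs. Put
\[k=\ceil{\frac{\log M}{\log\log M}},\quad h=k\ceil{\log M}+2,\quad \delta=2^{k+1},\quad n=|V(H)|+1+q(2h\delta+1).\]
Then $h\delta=M^{o(1)}$ and $\log n=\Theta(\log M)$, so $k+1\le K\le(h-2)/2$.

In the succinct tree, let $S$ be the child $0^{K-k}$ of the root, which has budget $k$. In the Strahler tree, let $S$ be the child $0^K$, which has budget $(K-1,1)$. In both cases $S$ has height $h-1$, and its descendants have at most $\delta$ children. To reach a vertex of height $1$ from $S$, we may use the string $0$ at any $k$, respectively $K-1$, of the next $h-2$ positions, and $\varepsilon$ elsewhere. So there are at least $\binom{h-2}{k}\ge(\log M)^k\ge q$ such vertices. Let $u_1<\dots<u_q$ be the first $q$ vertices of height $1$ below $S$. Let $\alpha_i,\beta_i$ be the sequences of Lemma~\ref{lem:address} for $u_i$. They can be computed in $M^{o(1)}$ time each.

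In the game, all nodes belong to Even. It contains $H$, whose nodes get priority $2$, and a node $z$ of priority $1$ with a loop. Every node of $H$ has an arc to $z$. For each $i$, add a node $r_i$ of priority $2(h-1)$ and two paths through new nodes:
\begin{itemize}
\item a path from $t_i$ to $r_i$ whose inner priorities, read backwards, form $\alpha_i$;
\item a path from $r_i$ to $s_i$ whose inner priorities, read backwards, form $\beta_i$.
\end{itemize}
Pad to $n$ nodes with nodes of priority $2$ that point to $z$. Let $\mu\equiv\min S$. No arc is loose, because every priority is at most $2(h-1)$. We claim that some $s_i$ reaches $t_i$ if and only if $\mu^\tau(r_i)\le\max S$ for some $i$.

Suppose that $s_i$ reaches $t_i$. Propagate the label $\min S$ backwards from $r_i$. It arrives at $t_i$ as $\min u_i$, is unchanged along the path in $H$, and stays below $S$ along $\beta_i$. So $r_i$ fits $S$, and Lemma~\ref{lem:sound} gives $\mu^\tau(r_i)\le\min S$.

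Conversely, let $i$ be the least index with $\mu^\tau(r_i)\le\max S$. Follow non-violated arcs from $r_i$. All labels on this walk are at most $\max S$, since no priority in the game maps a label beyond $\max S$ back below $S$. In particular the walk avoids $z$, whose label is $\top$. As $H$ is acyclic, the walk goes from $s_i$ inside $H$ to some $t_l$ and then on to $r_l$.

The choice of $i$ gives $l\ge i$. Since $\mu^\tau(r_l)\ge\min S$, monotonicity and Lemma~\ref{lem:address} give
\[\min u_l\le\mu^\tau(s_i)\le\max u_i.\]
Hence $l=i$, and $s_i$ reaches $t_i$.
\end{proof}

\begin{cor}\label{cor:hard}
Let $0<\epsilon<1$, and consider \textsc{LeastFixedPoint} for either tree of Theorem~\ref{thm:reduction}, with $d=O(\log^2n)$.
\begin{enumerate}
\item[(i)] Under the $k$-Cycle Hypothesis, it cannot be solved in $O(m^{2-\epsilon})$ time, and hence not in $O((mn)^{1-\epsilon})$ time.
\item[(ii)] A combinatorial algorithm with running time $O((mn)^{1-\epsilon})$ would give a truly subcubic combinatorial algorithm for Boolean matrix multiplication.
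\end{enumerate}
\end{cor}
\begin{proof}
(i) Fix $k$ and a digraph with $m$ arcs and no isolated nodes. Color-coding \cite{AYZ} gives $O(\log m)$ colorings by $0,\dots,k-1$ such that every $k$-cycle is colored in cyclic order by one of them. For each coloring, keep the arcs from color $c$ to color $c+1$ modulo $k$. Split each node of color $0$ into a source and a sink, and make these a pair. The digraph has a $k$-cycle if and only if one of these instances of \textsc{Pairs} is positive. Each has size $O(m)$. An $O(m^{2-\epsilon})$ algorithm would thus detect $k$-cycles in $m^{2-\epsilon+o(1)}$ time for every $k$. The second claim follows from $n\le m$.

(ii) The same construction with $k=3$ turns triangle detection on $n_0$ nodes into games with $n_0^{1+o(1)}$ nodes and $O(n_0^2)$ arcs. A truly subcubic combinatorial algorithm for triangle detection gives one for Boolean matrix multiplication \cite{VW}.
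\end{proof}

\section{The Number of Iterations}\label{sec:iter}

Throughout this section, $T$ is $(n,h)$-universal. A \emph{run of length $R$} is any sequence of strategies $\tau_1,\dots,\tau_R$ for which the labelings $\mu_0\equiv\min L(T)$ and $\mu_r=\mu_{r-1}^{\tau_r}$ end with a labeling $\mu_R$ that is feasible in $G$. Every execution of the algorithm in Section~\ref{sec:si} is a run, whatever the initial strategy and the pivot rule. Let $\nu^*$ be the least labeling feasible in $G$. By induction $\mu_r\le\nu^*$, so every run ends with $\mu_R=\nu^*$.

\subsection{Ladders}
Let $\omega=a_1\cdots a_\ell$ be a nonempty word over $\{2,\dots,h\}$. The \emph{ladder} of $\omega$ has nodes $x_0,\dots,x_\ell$ of priority $2$. For $1\le i\le\ell$, it has a node $y_i$ of priority $2a_i-1$, a node $z_i$ of priority $2a_i$, and the cycle
\[x_i\to y_i\to x_{i-1}\to z_i\to x_i .\]
These are its only simple cycles. A \emph{chain} is a sequence of ladders in which the node $x_0$ of each ladder but the first has one more arc, to an $x$-node of the previous ladder. We call the head of this arc the \emph{anchor} of the ladder. All nodes belong to Odd.

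The largest priority on each cycle of a chain is even. So if the chain has at most $n$ nodes, Theorem~\ref{thm:pm} shows that $\nu^*$ never takes the value $\top$. Appending a ladder does not change $\nu^*$ on the earlier ones.

\begin{lem}\label{lem:ladder}
In each ladder of a chain with at most $n$ nodes, $\nu^*(x_{i-1})<\nu^*(x_i)$, and the lowest common ancestor of these two leaves has height $a_i$.
\end{lem}
\begin{proof}
No arc is violated. The priorities on the $i$th cycle are at most $2a_i$. So the ancestors of height $a_i$ of the labels do not increase along its arcs, and are all equal. At height $a_i-1\ge1$, the ancestor for $x_i$ is at least that for $y_i$, which is larger than that for $x_{i-1}$.
\end{proof}

For a set $C$ of heights, call a vertex \emph{$C$-good} if for each $a\in C$ it has a descendant of height $a$ with at least two children. The next lemma says that a ladder passes few good vertices per iteration.

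\begin{lem}\label{lem:slow}
Consider a chain with at most $n$ nodes whose last ladder only has letters from $C\subseteq\{2,\dots,j\}$. Let $u'$ be the vertex of height $j$ above the $\nu^*$-labels of its $x$-nodes. Let $u$ be the vertex of height $j$ above the $\nu^*$-label of its anchor, or the first vertex of height $j$ if there is no anchor. Then $u\le u'$. If the chain has a run of length $R$, at most $Rn$ vertices of height $j$ from $u$ to $u'$ inclusive are $C$-good.
\end{lem}
\begin{proof}
The vertex $u'$ exists by Lemma~\ref{lem:ladder}. The arc to the anchor is not violated, so $u\le u'$. Let $\Lambda$ be the last ladder and $\ell$ the length of its word. Let $q_0=u$, and let $q_1<q_2<\cdots$ be the $C$-good vertices of height $j$ after $u$. We show by induction on $r$ that
\begin{equation}\label{eq:slow}
\mu_r\le\max q_{r(\ell+1)}\ \text{ on }\Lambda,\quad\text{provided that this vertex exists.}
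\end{equation}

This is clear for $r=0$. For the step, let $q=q_{r(\ell+1)+1}$ and $\tau=\tau_{r+1}$. We construct a labeling $\nu\ge\mu_r$ that is feasible in $G_\tau$. Outside $\Lambda$, let $\nu=\nu^*$.

Every node has out-degree $1$ in $G_\tau$, so its cycles are disjoint. Suppose that the $i$th cycle of $\Lambda$ is one of them. Choose a vertex of height $a_i$ below $q$ with at least two children, and let $c<c'$ be the first two. Label $x_{i-1}$ and $z_i$ by $\min c$, and label $x_i$ and $y_i$ by $\min c'$. None of the four arcs is violated. For every other node $v$ of $\Lambda$, with successor $v'$ in $G_\tau$, define
\[\nu(v)=\max\{\min q,\ f_v(\nu(v'))\}.\]
This is a recursion on the distance to a cycle or to the anchor.

The labeling $\nu$ is feasible in $G_\tau$. On $\Lambda$ it is at least $\min q$, so $\nu\ge\mu_r$ everywhere. Hence $\mu_{r+1}\le\nu$.

The recursion starts from labels that are at most $\max q$. An even priority does not increase a label. Each of the $\ell$ nodes $y_i$ advances its ancestor of height $j$ by at most one vertex. So on $\Lambda$, the labels of $\nu$ lie below $q$ or one of the next $\ell$ vertices of height $j$. They are therefore at most $\max q_{(r+1)(\ell+1)}$, which proves \eqref{eq:slow}.

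Since $\mu_R=\nu^*$, we cannot have $q_{R(\ell+1)}<u'$. Thus at most $R(\ell+1)+1\le Rn$ good vertices lie between $u$ and $u'$.
\end{proof}

\subsection{Arbitrary Universal Trees}
Let $X$ be a set of vertices of a common height $j$. For a vertex $v$ of height at least $j$ and a set $A$ of heights greater than $j$, we define recursively when $v$ \emph{splits} $A$. It splits $\emptyset$ if it has a descendant in $X$. It splits $A\ne\emptyset$ if it has a descendant of height $\max A$ with two children that both split $A\setminus\{\max A\}$. The following is a version for trees of Pajor's shattering lemma \cite{Paj}, with the usual proof.

\begin{lem}\label{lem:pajor}
A vertex splits at most as many sets as it has descendants in $X$.
\end{lem}
\begin{proof}
This is clear at height $j$. Let $v$ have height $a>j$, and let $A\subseteq\{j+1,\dots,a-1\}$. Then $v$ splits $A$ if and only if at least one child splits $A$. It splits $A\cup\{a\}$ if and only if at least two children split $A$. So $v$ splits at most as many sets as its children do in total, and induction applies.
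\end{proof}

\begin{thm}\label{thm:iter}
Let $T$ be any $(n,h)$-universal tree, and let $B,k$ be positive integers with $3B^2k2^k\le n$. There is a parity game with at most $n$ nodes and priorities at most $2h$ on which every run has length at least
\[\frac{1}{n\,|L(T)|^{1/B}}\binom{\floor{(h-1)/B}}{k}.\]
\end{thm}
\begin{proof}
Let $c=\floor{(h-1)/B}$; we may assume that $c\ge k$. Let $R$ be the least number such that every chain with at most $n$ nodes has a run of length at most $R$. Put $\Gamma=\binom ck/(Rn)$. It suffices to prove that $|L(T)|\ge\Gamma^B$.

For $0\le b\le B$, let $h_b=h-bc\ge1$. Call a ladder \emph{small} if it has at most $3Bk2^k$ nodes. A chain of at most $B$ small ladders has at most $n$ nodes. A vertex of height $h_b$ is \emph{addressed} if $b=0$, or if it lies above the $\nu^*$-label of an $x$-node in the last ladder of some chain of $b$ small ladders. We prove the following by induction on $b$.

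\begin{quote}
For every $C\subseteq\{2,\dots,h_b\}$ with $|C|\le(B-b)k$, at least $\Gamma^b$ vertices of height $h_b$ are addressed and $C$-good.
\end{quote}

The case $b=B$ gives the theorem. For $b=0$, the root is $C$-good because every tree of height $h$ with two leaves embeds into $T$.

Suppose that the statement holds for some $b<B$. Fix $C\subseteq\{2,\dots,h_{b+1}\}$ with $|C|\le(B-b-1)k$. Let $X$ be the set of addressed $C$-good vertices of height $h_{b+1}$. For $A\subseteq\{h_{b+1}+1,\dots,h_b\}$, define a word $\omega(A)$ as follows. The word $\omega(\emptyset)$ lists the elements of $C$. For $A\ne\emptyset$ and $a=\max A$, let
\[\omega(A)=\omega(A\setminus\{a\})\ a\ \omega(A\setminus\{a\}).\]
If $|A|=k$, this word has length $2^k(|C|+1)-1<Bk2^k$, so its ladder is small.

Fix such an $A$ with $|A|=k$. By induction, at least $\Gamma^b$ vertices $u$ of height $h_b$ are addressed and $(A\cup C)$-good. For each of them, take a chain that addresses $u$ and append the ladder of $\omega(A)$, anchored at the node whose label is below $u$. For $b=0$, take this ladder alone. Let $u'$ be the vertex of height $h_b$ above the $\nu^*$-labels of its $x$-nodes.

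We claim that $u'$ splits $A$ with respect to $X$. By Lemma~\ref{lem:ladder}, the labels belonging to a factor $\omega(\emptyset)$ lie below one vertex of height $h_{b+1}$. This vertex is $C$-good and addressed, so it is in $X$. For a factor $\omega(A')$ in the recursion, with $a=\max A'$, the labels of its two halves lie below two distinct children of a vertex of height $a$. Induction on $|A'|$ proves the claim.

The map $u\mapsto u'$ is at most $Rn$-to-one. Indeed, all preimages of $u'$ are $(A\cup C)$-good and lie between its leftmost preimage and $u'$, so Lemma~\ref{lem:slow} applies. Hence at least $\Gamma^b/(Rn)$ vertices of height $h_b$ split $A$. Summing over the $\binom ck$ choices of $A$ and using Lemma~\ref{lem:pajor}, we obtain
\[|X|\ge\binom ck\frac{\Gamma^b}{Rn}=\Gamma^{b+1}.\qedhere\]
\end{proof}

\begin{cor}\label{cor:iter}
Fix $\delta,\epsilon>0$, and let $T$ be an $(n,d/2)$-universal tree with $d\geq n^\delta$. There is a game with at most $n$ nodes on which strategy iteration with $T$, from every initial strategy and under every pivot rule, takes at least
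\begin{enumerate}
\item[(i)] $n^{\Omega(\log n)}$ iterations, if $\log|L(T)|\le\min(d,\sqrt n)^{1-\epsilon}$;
\item[(ii)] $n^{(1-o(1))\log d}$ iterations, if $\log|L(T)|=n^{o(1)}$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $B=\ceil{\log|L(T)|}$ and the largest $k$ with $3B^2k2^k\le n$, so that $k\le\log n$. With $c=\floor{(h-1)/B}$, Theorem~\ref{thm:iter} gives the bound $(c/k)^k/(2n)$. In case (i), $k\ge(\epsilon-o(1))\log n$ and $c=\Omega(d^\epsilon)$. In case (ii), $k=(1-o(1))\log n$ and $c=d^{1-o(1)}$.
\end{proof}

Part (ii) is tight, since the succinct tree needs at most $n^{\log d+O(1)}$ iterations. The games above need not use every priority. If $d\le n/2$, we can build them with $n/2$ nodes and add a node with a loop for each priority, which does not shorten any run.

\subsection{Application to Succinct Universal Trees}
For the succinct tree, a single ladder shows that the trivial bound $n|L(T)|$ is tight up to a polynomial factor, for every height.

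\begin{prop}\label{prop:succinct-iter}
Let $T$ be the succinct tree with $n\ge32$ and $h\ge3$. There is a game with at most $n$ nodes on which every run has length at least $|L(T)|/\bigl(n(2h+1)^5K^2\bigr)$.
\end{prop}
\begin{proof}
Take the ladder whose word repeats the letter $2$ exactly $2^{K-2}-2$ times, and apply Lemma~\ref{lem:slow} with $j=2$ and $C=\{2\}$. By Lemma~\ref{lem:ladder}, the vertex $u'$ has at least $2^{K-2}-1$ children, so its budget is at least $K-3$. The vertices of height $2$ whose first string starts with $0000$ form an initial segment and have budget at most $K-4$. So they all precede $u'$.

Let $P(b,i)$ be the number of $i$-tuples of strings with at most $b$ bits in total. Exactly $P(K-5,h-2)$ vertices of the initial segment have positive budget, and these are $C$-good. Hence every run has length at least $P(K-5,h-2)/n$.

Appending a bit to one string shows that $P(b+1,i)\le(2i+1)P(b,i)$. Splitting the first string in two shows that $P(b,i+1)\le(b+1)P(b,i)$. Therefore $|L(T)|=P(K,h)\le(2h+1)^5K^2P(K-5,h-2)$.
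\end{proof}

\end{document}
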